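\documentclass[twocolumn,amsmath,amssymb]{revtex4}
\newcommand{\dd}{{\rm d}}
\newcommand{\bc}{b_{\rm c}}
\newcommand{\rps}{r_{\rm ps}}
\newcommand{\rmx}{r_{\rm m}}
\newcommand{\fm}{f_{\rm m}}

\begin{document}
\title{Shadows of quintessence black holes: arbitrary observers, monotonicity, and optimal constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The shadow of a quintessence black hole depends on the motion of the observer. Li, Wang and Sui recently studied this dependence for static and radially moving observers and a single quintessence component. We treat arbitrary observers and any number of components with $-1\le\omega_n<-1/3$, without a perturbative expansion. We derive an exact evolution equation for the angular radius along every timelike geodesic. It shows that the shadow can pass through half of the sky only while shrinking, and always at the rate $1/\bc$, where $\bc$ is the critical impact parameter. We prove that the angular radius decreases strictly with radius whenever the observer's energy clears the potential barrier, for any angular momentum. This fails after every turning point and for phantom components. Among all escaping observers, the one released radially from the balance radius sees the smallest shadow. This yields a closed-form constraint from M87$^\ast$ that holds for the whole class and is optimal for it. The deviation in size is, to leading order, the redshift seen by the observer, and the measured redshift of M87 tightens the constraint by a factor of about 500 within the same model. At late proper times $\tau$ the angular radius behaves as $2\bc/[3(1+\omega)\tau]$ for $\omega>-1$, and this scaling extends to rotating black holes.
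\end{abstract}

\maketitle

\section{INTRODUCTION}

The Event Horizon Telescope (EHT) images of M87$^\ast$~\cite{EHT1,EHT6} and Sgr~A$^\ast$~\cite{EHTS} have turned the size of the black hole shadow into a test of gravity and of the matter around black holes~\cite{Vagnozzi}. A widely used model of a dark-energy-like environment is Kiselev's solution~\cite{Kiselev}, whose ``quintessence'' is an anisotropic fluid~\cite{Visser}. In outgoing null coordinates it reads
\begin{align}
\dd s^2&=-f(r)\,\dd u^2-2\,\dd u\,\dd r+r^2\dd\Omega^2,\label{metric}\\
f(r)&=1-\frac{2M}{r}-\sum_n c_n r^{p_n},\quad p_n=-(3\omega_n+1).
\end{align}
This spacetime is not asymptotically flat and has no preferred distant observer. Bounds that use the critical impact parameter alone can even place the Earth far beyond the outer horizon~\cite{Quyet}.

Moving observers have been studied most closely in the Schwarzschild--de~Sitter case, $\omega=-1$. There a comoving observer sees a shadow of nonzero limiting size~\cite{PTB}, also when the black hole rotates~\cite{LGC}. Chang and Zhu~\cite{CZ1} gave the angular radius for radial free fall in a general metric of the form~\eqref{metric}. For $\omega=-1$ they related it to redshift and found that it can grow while the observer recedes. They also verified that spherical shadows are circular for all observers~\cite{CZ2}, as expected from the conformal nature of aberration~\cite{Penrose}.

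The closest work to ours is that of Li, Wang and Sui~\cite{LWS}. For one quintessence component, they compared static observers with radial geodesic observers released from the maximum of $f$. They found a monotonic angular radius in the examples they plotted, obtained its large-distance limit, and constrained the quintessence parameter with M87$^\ast$ for two choices of observer. These results leave open whether monotonicity is general, and whether either choice gives a constraint that is valid for other observers.

In this work, we answer both questions, allowing any angular momentum and any number of components. The main tool is a concavity property of the radial velocity of the critical light rays. To our knowledge, the evolution equation~\eqref{evol}, the monotonicity property~\eqref{mono}, the extremal property~\eqref{min}, and the resulting bounds~\eqref{size} and~\eqref{zbound} are new.

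The paper is arranged as follows. Section~\ref{sec2} establishes the required properties of the metric. Section~\ref{sec3} gives the shadow for an arbitrary four-velocity. Section~\ref{sec4} treats geodesic observers and M87$^\ast$. Rotation is added in Sec.~\ref{sec5}, and Sec.~\ref{sec6} concludes. Newton's constant and the speed of light are set to one.

\section{Quintessence Black Hole: Horizons, photon sphere and concavity}\label{sec2}

We take finitely many components, at least one, with $c_n>0$ and $-1\le\omega_n<-1/3$, so that $0<p_n\le2$. The function
\begin{equation}
r^2f'=2M-\sum_n c_np_nr^{p_n+1}\label{fp}
\end{equation}
decreases strictly from $2M$ to $-\infty$. Hence $f$ has a single maximum $\fm=f(\rmx)$, at the balance radius $\rmx$. We assume only that $\fm>0$. There are then two horizons, $r_{\rm h}<\rmx<r_{\rm out}$. Observers may be anywhere in $r>r_{\rm h}$, including the expanding region $r>r_{\rm out}$.

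For $r\le\rmx$ the sum in Eq.~\eqref{fp} is at most $2M$, and therefore
\begin{align}
r^4(f'/r)'&=-6M+\sum_n c_np_n(2-p_n)r^{p_n+1}<0,\label{i1}\\
r^4f'''&=12M-\sum_n c_np_n(1-p_n)(2-p_n)r^{p_n+1}>0.\label{i2}
\end{align}
A photon sphere requires $rf'=2f>0$, so it lies below $\rmx$. By Eq.~\eqref{i1}, $rf'-2f$ decreases strictly there. It is positive at $r_{\rm h}$ and negative at $\rmx$. The photon sphere $\rps$ is thus unique, and it is a nondegenerate global maximum of $f/r^2$. The critical impact parameter $\bc=\rps/\sqrt{f(\rps)}$ exceeds $3\sqrt3M$, because $f<1-2M/r$.

We now define
\begin{equation}
\ell(r)=\frac{r}{\bc},\qquad W(r)={\rm sgn}(r-\rps)\sqrt{\ell^2-f}.
\end{equation}
The function $W$ is smooth, and $W'(\rps)>0$. In
\begin{equation}
WW'=r\left(\frac1{\bc^2}-\frac{f'}{2r}\right)\label{WW}
\end{equation}
the bracket has the sign of $r-\rps$, by Eq.~\eqref{i1} and because $f'<0$ beyond $\rmx$. Hence $W'>0$ everywhere. Moreover,
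\begin{equation}
(W^3W'')'=\tfrac12W^2(W^2)'''=-\tfrac12W^2f'''.\label{W3}
\end{equation}
Integrating from $\rps$ and using Eq.~\eqref{i2} gives $W''<0$ on $(0,\rmx]$. At $\rps$ itself, $W''=-f'''/(6W')$.

Beyond $\rmx$, $W$ need not be concave if some $\omega_n>-2/3$. We therefore construct a concave substitute. The function $r(\fm-f)$ has a double zero at $\rmx$, and Taylor's formula gives
\begin{align}
K(r)&\equiv\frac{\fm-f(r)}{(r-\rmx)^2}\notag\\
&=\sum_nc_np_n(p_n+1)\int_0^1(1-t)\frac{r_t^{\,p_n-1}}{r}\,\dd t,
\end{align}
with $r_t=(1-t)\rmx+tr$. The logarithmic $r$-derivative of each integrand is $(p_n-1)t/r_t-1/r$, which is negative since $p_n\le2$. Thus $K$ is positive and strictly decreasing.

Given a radius $r_0$, let $K_0=K(\max\{r_0,\rmx\})$ and put
\begin{equation}
\hat f(r)=\begin{cases}f(r),&r\le\rmx,\\ \fm-K_0(r-\rmx)^2,&r\ge\rmx.\end{cases}\label{fhat}
\end{equation}
Define $\hat W$ from $\hat f$ as $W$ was defined from $f$, with the same $\bc$. For $r\ge\rmx$, $\hat W^2$ equals the quadratic $\ell^2-\fm+K_0(r-\rmx)^2$. This quadratic is positive at $\rmx$, and it is negative at $\rps$ because $K_0<K(\rps)$. It therefore has two distinct roots below $\rmx$, so its square root is strictly concave for $r\ge\rmx$. Values and slopes match at $\rmx$. Consequently, $\hat W$ is continuously differentiable and strictly concave on $(0,\infty)$. Since $K'<0$, it also satisfies
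\begin{equation}
\hat W(r_0)=W(r_0),\qquad \hat W'(r_0)\ge W'(r_0),\label{match}
\end{equation}
with equal slopes when $r_0\le\rmx$.

\section{Shadow Observed by an Arbitrary Observer}\label{sec3}

The shadow consists of the directions from which light rays, traced backwards, approach the black-hole horizon. To locate it we use the vector fields
\begin{equation}
U=\frac{\partial_u}{\ell+W}+W\partial_r,\qquad S=-\frac{\partial_u}{\ell+W}+\ell\,\partial_r.
\end{equation}
They are regular for all $r>r_{\rm h}$ and satisfy $U\cdot U=-1$, $S\cdot S=1$ and $U\cdot S=0$. Up to scale, any photon momentum is $k=U+nS+\sqrt{1-n^2}\,e$, with $e$ a unit vector tangent to the sphere and $|n|\le1$. Its Killing energy is $\ell+nW$, its radial component is $k^r=W+n\ell$, and its angular momentum is $r\sqrt{1-n^2}$. It has positive energy and impact parameter below $\bc$ precisely when
\begin{equation}
\ell\sqrt{1-n^2}<\ell+nW.\label{sub}
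\end{equation}

For $r\ge\rps$, a ray belongs to the shadow if and only if $k^r>0$ and Eq.~\eqref{sub} holds, critical rays aside. Both conditions are met for $n>0$. If $n<0$ and $k^r>0$, then $\ell+nW<\ell(1-n^2)$, which contradicts Eq.~\eqref{sub}. For $r<\rps$, a noncritical ray lies outside the shadow if and only if $k^r<0$ and Eq.~\eqref{sub} holds. Reversing the signs of $n$ and $W$ shows that this means $n<0$. At every radius, therefore, the shadow is the set $k\cdot S>0$.

Now consider an observer with specific energy $E=-v\cdot\partial_u$ and specific angular momentum $L\ge0$. Its four-velocity is
\begin{equation}
v=\Gamma U-yS+\frac Lr\,e,\qquad \Gamma=\sqrt{\gamma^2+y^2},
\end{equation}
where $\gamma^2=1+L^2/r^2$ and $y=-S\cdot v$. The projection of $S$ onto the observer's rest space has length $\sqrt{1+y^2}$. Writing $k\propto v-d$, with $d$ the unit viewing direction, we see that $k\cdot S>0$ describes a circular cap. Its angular radius $\alpha$ obeys $\cos\alpha=y/\sqrt{1+y^2}$, that is, $y=\cot\alpha$.

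With a dot denoting the proper-time derivative, the components of $v$ give
\begin{align}
E&=\ell\Gamma-Wy,& \dot r&=W\Gamma-\ell y,\label{Er}\\
\ell\gamma^2&=E\Gamma+\dot r y,& \dot r^2&=E^2-f\gamma^2.\label{id}
\end{align}
Solving Eq.~\eqref{Er} for $y$, we obtain
\begin{equation}
\cot\alpha=\frac{EW-\ell\dot r}{f}=\frac{\ell^2\gamma^2-E^2}{EW+\ell\dot r}.\label{cot}
\end{equation}
For $L=0$ this is the formula of Refs.~\cite{CZ1,LWS}.

A form that is regular at the outer horizon follows by introducing
\begin{equation}
1+z_0=\frac{E+\dot r}{\gamma^2}=\frac{f}{E-\dot r}.
\end{equation}
This is the ratio of Killing energy to observed energy for an outgoing radial photon. Then
\begin{equation}
\cot\alpha=\frac{r}{\bc(1+z_0)}-\frac{E}{\ell+W}.\label{red}
\end{equation}
Outside the photon sphere the last term is at most $|E|\bc/r$ in magnitude. Far away, all the observer dependence of the shadow is thus contained in the redshift, $\alpha\simeq(1+z_0)\bc/r$.

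\section{Shadow Observed by a Geodesic (free-falling) Observer}\label{sec4}

\subsection{Evolution of the Angular Radius}

Since $\ell\Gamma=\sqrt{r^2(1+y^2)+L^2}/\bc$, the first relation in Eq.~\eqref{Er} gives
\begin{equation}
\dd E=\left(\frac{1+y^2}{\bc\Gamma}-W'y\right)\dd r-\frac{\dot r}{\Gamma}\,\dd y+\frac{\dd(L^2)}{2\bc r\Gamma}.\label{dE}
\end{equation}
Along a geodesic $E$ and $L$ are constant, so
\begin{equation}
\dot y=\frac{1+y^2}{\bc}-W'\Gamma y.\label{ydot}
\end{equation}
This holds for $\dot r\neq0$, and by continuity in the initial data also for $\dot r=0$. In terms of the angle,
\begin{equation}
\frac{\dd\alpha}{\dd\tau}=-\frac1{\bc}+W'(r)\cos\alpha\,\sqrt{1+\frac{L^2\sin^2\alpha}{r^2}}.\label{evol}
\end{equation}

Because $W'>0$, we have $\dot\alpha\le-1/\bc$ whenever $\alpha\ge\pi/2$, with equality at $\alpha=\pi/2$. Outside the black hole, a freely falling observer can therefore see the shadow pass through half of the sky at most once, and only while it shrinks. The rate at that instant measures $\bc$, whatever the observer's position and velocity.

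\subsection{Monotonicity}

Let $E_L>0$ be the height of the potential barrier,
\begin{equation}
E_L^2=\max_r f\gamma^2\ \ge\ \frac{\rps^2+L^2}{\bc^2},\label{EL}
\end{equation}
where the lower bound is the value at $\rps$. We shall prove that, for every $L$ and both directions of motion,
\begin{equation}
E\ge E_L\quad\Longrightarrow\quad\frac{\dd\alpha}{\dd r}<0\ \text{ wherever }\dot r\ne0.\label{mono}
\end{equation}
Equivalently, $\dot r\dot y>0$. Fix a point $r_0$ of the orbit with $\dot r\neq0$. There are three cases.

First, let $y\le0$. Equation~\eqref{ydot} gives $\dot y>0$, so we must exclude $\dot r<0$. If $\dot r<0$, Eq.~\eqref{Er} gives $W<\ell y/\Gamma\le0$, and hence $r_0<\rps$. Then
\[
E=\ell\Gamma-Wy\le\frac{\ell\gamma^2}{\Gamma}\le\ell\gamma=\frac{\sqrt{r_0^2+L^2}}{\bc}<E_L,
\]
which is a contradiction.

Second, let $y>0$, $\dot r<0$ and $r_0>\rmx$. Equations~\eqref{WW}, \eqref{Er} and~\eqref{ydot} combine into
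\begin{equation}
\bc W\dot y=\Gamma\dot r-\frac{WL^2}{r^2}+\frac{\bc f'}{2}\,\Gamma y.
\end{equation}
The first and last terms are negative and the middle one is nonpositive, so $\dot y<0$.

In the remaining case, $y>0$ and either $\dot r>0$ or $r_0\le\rmx$. We freeze $E$, $L$ and $y$ at their values at $r_0$, and regard $\ell$, $\gamma$ and $\Gamma$ as functions of a variable radius $s$. The function
\begin{equation}
Y(s)=\frac{\ell\Gamma-E}{y}=\frac{\sqrt{s^2(1+y^2)+L^2}-\bc E}{\bc y}
\end{equation}
is convex. Equations~\eqref{Er} and~\eqref{ydot} state that
\begin{equation}
Y(r_0)=W(r_0),\qquad \dot y=\Gamma y\,(Y'-W')\big|_{r_0}.\label{slope}
\end{equation}

Consider the ratio
\[
\frac{\ell\gamma^2}{\Gamma}=\frac{s^2+L^2}{\bc\sqrt{s^2(1+y^2)+L^2}}.
\]
It tends to $L/\bc<E$ as $s\to0$ and diverges as $s\to\infty$. At $s=r_0$ it equals $E+\dot ry/\Gamma$, by Eq.~\eqref{id}. It therefore takes the value $E$ at some radius $s_1$ with
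\begin{equation}
(r_0-s_1)\,\dot r>0.\label{side}
\end{equation}
At $s_1$ we have $Y=\ell y/\Gamma>0$ and $Y^2=\ell^2-E^2/\gamma^2$. We also have $E<\ell\gamma$ there, so Eq.~\eqref{EL} gives $s_1>\rps$ and $\hat W(s_1)>0$.

The function $\hat f$ of Eq.~\eqref{fhat} obeys $\hat f\gamma^2\le E^2$ at all radii. For $s\le\rmx$ this is our hypothesis. For $s\ge\rmx$ it follows from $\hat f\le\fm$ and $\gamma(s)\le\gamma(\rmx)$. Hence $\hat W(s_1)\ge Y(s_1)$.

The difference $\hat W-Y$ is thus strictly concave, vanishes at $r_0$, and is nonnegative at $s_1$. Its derivative at $r_0$ must have the sign of $s_1-r_0$. By Eq.~\eqref{side}, $\dot r\,(Y'-\hat W')>0$ at $r_0$. Equation~\eqref{match} allows us to replace $\hat W'$ by $W'$, since either $\dot r>0$ or the slopes are equal. Equation~\eqref{slope} then gives $\dot r\dot y>0$, which completes the proof of Eq.~\eqref{mono}.

The threshold $E_L$ is sharp. Suppose that $0<E<E_L$, and that $E^2$ is not one of the finitely many positive critical values of $f\gamma^2$. Every geodesic with these constants has a turning point, where $\dot r=0$ and $\ddot r\ne0$. There Eq.~\eqref{cot} gives
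\begin{equation}
\dot\alpha=\frac{\ell\sin^2\alpha}{f}\,\ddot r .
\end{equation}
Thus $\dd\alpha/\dd r>0$ just after every turning point. This accounts for the growth seen by the receding observers of Ref.~\cite{CZ1}.

For a single component, the orbits below the barrier can be described as well. At a point with $\dot\alpha=0$, Eq.~\eqref{evol} gives
\begin{equation}
\ddot\alpha=\frac{\dot r}{\bc r}\left(\frac{rW''}{W'}-h\right),\quad h=1-\bc^2W'^2\cos^2\alpha\ge0.
\end{equation}
The bracket is negative if $W''<0$. If $W''\ge0$, then $r>\rmx$, and by Eq.~\eqref{W3} $f'''$ is nonpositive somewhere below $r$. This requires $p<1$ and $cp(1-p)r^{p+1}>6M$, so that $f''(r)>0$. Equation~\eqref{WW} and its derivative then give $\bc^2WW'>r$ and $\bc^2WW''<1-\bc^2W'^2\le h$. The bracket is again negative. Hence, along any timelike geodesic, $\alpha$ has at most one stationary point on each leg of monotonic $r$. It is a maximum on an outgoing leg and a minimum on an infalling leg.

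\subsection{The Smallest Shadow}

We call a geodesic observer \emph{escaping} if $\dot r>0$ and $E\ge E_L$. This class contains every observer who comes from inside the potential barrier and passes over it. It also contains the outgoing observer of Ref.~\cite{LWS}, with $L=0$ and $E=\sqrt{\fm}$. By Eq.~\eqref{id}, the angular radius $\alpha_0$ seen by that observer satisfies
\begin{equation}
\sqrt{\fm}+\sqrt{\fm-f}\,\cos\alpha_0=\ell\sin\alpha_0.\label{a0}
\end{equation}
We now show that every escaping observer measures
\begin{equation}
\alpha\ge\alpha_0(r)\qquad(r>\rmx),\label{min}
\end{equation}
with equality only for $L=0$ and $E=\sqrt{\fm}$.

Fix $r>\rmx$, where $\dot r>0$ throughout the class. By Eq.~\eqref{dE}, $y$ decreases strictly with $E$ at fixed $L$. It suffices to show that $y$ also decreases strictly with $L$ along $E=E_L$.

Let $s$ be the outermost radius at which $f\gamma^2$ attains its maximum. The product $f\gamma^2=(f/r^2)(r^2+L^2)$ has positive derivative on $(r_{\rm h},\rps]$, and it stays below its value at $\rmx$ for larger radii. Hence $\rps<s\le\rmx$. As a maximum of affine functions of $L^2$, $E_L^2$ is convex and locally Lipschitz. Its derivative, wherever it exists, is $f(s)/s^2$. On the orbit with $E=E_L$ we have $\dot r=0$ at $s$, so $\Gamma(s)=\ell\gamma^2/E_L$ by Eq.~\eqref{id}. Therefore
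\begin{equation}
\frac{\dd E_L}{\dd(L^2)}=\frac{E_L}{2(s^2+L^2)}=\frac1{2\bc\,s\,\Gamma(s)}.
\end{equation}
Along this orbit $y$ is positive at $s$ and increases with radius, by Eq.~\eqref{mono}. So does $r\Gamma=\sqrt{r^2(1+y^2)+L^2}$. Equation~\eqref{dE} now yields, for almost every $L$,
\begin{equation}
\frac{\dot r}{\Gamma}\frac{\dd y}{\dd(L^2)}=\frac1{2\bc}\left[\frac1{r\,\Gamma(r)}-\frac1{s\,\Gamma(s)}\right]<0.
\end{equation}
Since $y$ is locally Lipschitz in $L^2$, integration proves Eq.~\eqref{min}.

\subsection{Asymptotic Behaviour}

Let $\omega$ be the most negative of the $\omega_n$, with corresponding constants $c$ and $p$. Along any geodesic that reaches $r\to\infty$, we have $\dot r\sim\sqrt c\,r^{p/2}$, and Eq.~\eqref{red} gives $\tan\alpha\sim\bc\dot r/r$. For $\omega>-1$, integration gives $\dot r/r\sim2/[(2-p)\tau]$. Hence
\begin{equation}
\lim_{\tau\to\infty}\tau\,\alpha=\frac{2\bc}{3(1+\omega)},\label{late}
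\end{equation}
independently of $E$ and $L$. For $\omega=-1$ we find $\tan\alpha\to\bc\sqrt c$, which recovers the Schwarzschild--de~Sitter limit of Refs.~\cite{PTB,CZ1}.

If a phantom component with $p>2$ is admitted, Eq.~\eqref{i1} and hence Eq.~\eqref{cot} remain valid. The latter gives $\cot\alpha\to0^+$, so $\alpha$ approaches $\pi/2$ from below and cannot be decreasing. The restriction $\omega_n\ge-1$ in Eq.~\eqref{mono} is therefore sharp too.

\subsection{Constraints from M87$^\ast$}

We adopt the setting of Ref.~\cite{LWS}: $M=6.5\times10^9M_\odot$, an observer at $r=D=16.8\,$Mpc, so that $D/M\simeq5.4\times10^{10}$, and a tolerance $\delta=0.1$ on the shadow size. Thus $\alpha\le\alpha_+$, where $\sin\alpha_+=(1+\delta)3\sqrt3M/D$. The quantity to be bounded is
\begin{equation}
X=\sum_nc_nD^{p_n}=1-\frac{2M}{D}-f(D).
\end{equation}
We may assume $D>\rmx$, since otherwise Eq.~\eqref{fp} gives the far stronger bound $\sum_np_nc_nD^{p_n}\le2M/D$.

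Some restriction on the observer is unavoidable. For $L=0$, Eq.~\eqref{Er} gives $\tan(\alpha/2)=(E+\dot r)/(\ell+W)$, and $E+\dot r$ can take any positive value. Any angular size is then compatible with any $X$.

For an escaping observer, however, Eq.~\eqref{min} implies $\alpha_0(D)\le\alpha_+$. Using Eq.~\eqref{a0} and $\bc>3\sqrt3M$, we find
\begin{equation}
X\le1-\fm+\frac{\bigl(1+\delta-\sqrt{\fm}\bigr)^2}{\cos^2\alpha_+}.\label{size}
\end{equation}
For one component, Eq.~\eqref{fp} gives
\begin{equation}
1-\fm=(1+p)\,X^{\frac1{1+p}}\left(\frac{2M}{pD}\right)^{\frac p{1+p}}.\label{fmX}
\end{equation}
Equation~\eqref{size} first gives $X<2.3$. Iterating it with Eq.~\eqref{fmX} then gives $1-\fm\lesssim3\times10^{-5}$ for $\omega\le-1/2$. In that range, to better than one percent, the dimensionless parameter $\bar c=cM^p$ of Ref.~\cite{LWS} obeys
\begin{equation}
\bar c\le\delta^2\left(\frac DM\right)^{3\omega+1}.\label{closed}
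\end{equation}
This makes explicit the strengthening with more negative $\omega$ reported there, and proves that it holds for every escaping observer. The bound is saturated, to the same accuracy, by the observer of Eq.~\eqref{a0}. It cannot be improved for this class using the angular size alone.

Equation~\eqref{red} shows how to do better. Saturating Eq.~\eqref{closed} requires $z_0\simeq0.1$, whereas the measured redshift of M87 is $z\simeq0.0043$~\cite{Cappellari}. We model the light of the galaxy as coming from a source at rest at some radius $r_*$ on the line of sight. Then
\begin{equation}
1+z=\frac{1+z_0}{\sqrt{f(r_*)}}\ge\frac{E+\dot r}{\gamma^2\sqrt{\fm}},
\end{equation}
whatever the value of $r_*$. An escaping observer at $D>\rmx$ has $E\ge\gamma\sqrt{\fm}$, and hence $\dot r\ge\gamma\sqrt{\fm-f(D)}$. It follows that
\begin{equation}
\fm-f(D)\le\fm\,[\gamma(1+z)-1]^2.\label{zbound}
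\end{equation}

The image itself fixes $\gamma$. Since $E>L/\bc$, the last form of Eq.~\eqref{cot} gives $y<\ell^2/(EW)$. Thus $L/D<(\ell/W)\tan\alpha\sim10^{-10}$, and we may set $\gamma=1$. For one component and $x=D/\rmx$, Eq.~\eqref{zbound} implies
\begin{equation}
x^{p+1}-(1+p)x+p\le\frac{pD}{2M}z^2,\quad X=\frac{2M}{pD}x^{p+1}.\label{xb}
\end{equation}
To within $3\%$ for $\omega\le-1/2$, this is Eq.~\eqref{closed} with $\delta$ replaced by $z$. The constraint is tighter by a factor of about 500; see Table~\ref{tab}.

\begin{table*}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|l|c|c|c|c|}
\hline
 &$\omega=-1/2$&$\omega=-2/3$&$\omega=-3/4$&$\omega=-1$\\
\hline
Static observer, size&$8.2\times10^{-7}$&$3.5\times10^{-12}$&$7.3\times10^{-15}$&$6.5\times10^{-23}$\\
Any escaping observer, size&$4.3\times10^{-8}$&$1.9\times10^{-13}$&$3.8\times10^{-16}$&$3.4\times10^{-24}$\\
Any escaping observer, size and redshift&$8.1\times10^{-11}$&$3.4\times10^{-16}$&$7.1\times10^{-19}$&$6.3\times10^{-27}$\\
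\hline
\end{tabular}
\caption{Upper limits on $\bar c$ for M87$^\ast$. The first row is the static prescription of Ref.~\cite{LWS}, for which $\sin\alpha=\sqrt f/\ell$ gives $X\lesssim1-(1-\delta)^2$. The second and third rows evaluate Eqs.~\eqref{size} and~\eqref{xb}.}
\label{tab}
\end{table*}

Two remarks concern the interpretation of these limits. First, they are statements within the model of Ref.~\cite{LWS}, which omits the mass of the host galaxy and cluster. That mass, and the local motion of the Sun, would matter in a precise astrophysical version of the last row.

Second, $D$ has been identified with the areal radius. A ray of small impact parameter $b$ arrives at an angle $(1+z_0)b/r$ from the radial ray. Since $\dd\phi/\dd r\simeq b/r^2$, the two rays are separated by $b(1-r_*/r)$ at radius $r_*$. The angular-diameter distance is therefore exactly $D_A=(r-r_*)/(1+z_0)$. For $r_*\ll r$, Eq.~\eqref{red} becomes $\alpha\simeq\bc/D_A$, the Kiselev counterpart of the cosmological formula of Ref.~\cite{BKT}. If $D$ were read as $D_A$, the image would constrain only $\bc$. The limit in Eq.~\eqref{zbound} would survive, because the two readings of $D$ differ by only about $z$.

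\section{Shadow of a Rotating Quintessence Black Hole}\label{sec5}

The rotating extension~\cite{Toshmatov,Ghosh}, with $|a|\le M$, is
\begin{align}
\dd s^2={}&-\frac\Delta\Sigma\sigma^2-2\sigma\,\dd r+\Sigma\,\dd\theta^2\notag\\
&+\frac{\sin^2\theta}{\Sigma}\left[(r^2+a^2)\dd\phi-a\,\dd u\right]^2,
\end{align}
where $\sigma=\dd u-a\sin^2\theta\,\dd\phi$, $\Delta=r^2f+a^2$ and $\Sigma=r^2+a^2\cos^2\theta$. For a momentum $k$ of mass $\mu$ and Killing energy $\mathcal E$, define
\begin{align}
P&=\mathcal E(r^2+a^2)-ak_\phi,\qquad\nu=-k_r,\notag\\
\zeta&=k_\theta+i\left(\frac{k_\phi}{\sin\theta}-a\mathcal E\sin\theta\right).
\end{align}
The mass-shell condition separates~\cite{Carter}, and $\mathcal K=|\zeta|^2+\mu^2a^2\cos^2\theta$ is conserved. For outgoing motion,
\begin{equation}
\nu=\frac{\mathcal K+\mu^2r^2}{P+\sqrt R},\qquad R=P^2-\Delta(\mathcal K+\mu^2r^2),
\end{equation}
and $\Sigma k^r=\sqrt R$.

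Consider an observer beyond the outer horizon, at polar angle $\theta$. Photons from the black hole have crossed $r=\rmx$, where $\partial_u$ is timelike, so we may normalize them to $\mathcal E=1$. The shadow corresponds to the set $\mathcal S(\theta)$ of values of $\zeta$ at the observer for which $P>\sqrt\Delta\,|\zeta|$ everywhere between the horizons. This set does not depend on the observer's radius or velocity. It is bounded, because $P\le r^2+a^2+|a||\zeta|$ and $\Delta(\rmx)>a^2$.

Aberration acts on the sky by M\"obius maps~\cite{Penrose,Grenzebach}, which can be written explicitly here. In a null frame containing the principal null vector $\partial_r$, the transverse part of $k$ is $\zeta/\sqrt\Sigma$. Let $\nu_o$ and $\zeta_o$ refer to the observer's four-velocity, so that $\nu_o=1/(1+z_0)$. A null rotation about $\partial_r$ preserves $\nu$ and sends $\zeta$ to $\zeta-\nu\zeta_o/\nu_o$, removing the observer's transverse part.

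In the resulting frame, a photon of observed energy $\epsilon$ at polar angles $(\vartheta,\psi)$ about $\partial_r$ has transverse part $\epsilon\sin\vartheta\,e^{i\psi}$ and $\nu=\nu_o\epsilon(1-\cos\vartheta)$. Dividing the two gives the exact map
\begin{equation}
\cot\frac\vartheta2\,e^{i\psi}=\frac1{\sqrt\Sigma}\left[\frac{P+\sqrt R}{(1+z_0)\,\bar\zeta}-\zeta_o\right].
\end{equation}

Along a timelike geodesic with $r\to\infty$, $\zeta_o$ is bounded and $1+z_0\sim\dot r\sim\sqrt c\,r^{p/2}$. If $\omega>-1$, the photons of the shadow have $P+\sqrt R\sim2r^2$ uniformly. Hence $\vartheta e^{i\psi}\sim(1+z_0)\zeta/r$, and
\begin{equation}
\tau\,\vartheta e^{i\psi}=\frac{2\zeta}{3(1+\omega)}+o(1),
\end{equation}
uniformly for $\zeta\in\mathcal S(\theta)$. At every spin and inclination, the late-time shadow is a copy of $\mathcal S(\theta)$ scaled by $2/[3(1+\omega)\tau]$. For $a=0$, $\mathcal S$ is the disk of radius $\bc$, and we recover Eq.~\eqref{late}.

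\section{Summary and conclusions}\label{sec6}

We have determined how the shadow of a Kiselev black hole changes along an arbitrary timelike geodesic, for any mixture of components with $-1\le\omega_n<-1/3$. The angular radius obeys the exact equation~\eqref{evol}. It decreases strictly with radius on every orbit that clears the potential barrier, and both the energy threshold and the condition $\omega_n\ge-1$ are sharp. For one component, every other orbit has at most one extremum per leg.

We then showed that the radial observer released from the balance radius sees the smallest shadow of all escaping observers. A constraint previously obtained for one chosen observer thereby becomes an optimal bound for the whole class, $\bar c\lesssim\delta^2(D/M)^{3\omega+1}$. Since the deviation in size is a redshift, the measured redshift of M87 can replace the EHT tolerance $\delta$. This improves the bound by a factor of about 500 within the same model.

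Finally, the redshift scaling and the late-time law extend to rotating black holes. The monotonicity and extremal properties have been proved only in spherical symmetry. Their rotating counterparts, and the inclusion of the host's mass in the constraints, remain open.

\end{document}
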